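\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ohstar}{\Oo^\star}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\df}{def}

\title{A short proof for TSP in graphs of bounded average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Cygan and Pilipczuk that the Traveling Salesman Problem
in $n$-vertex graphs of average degree at most $d$ admits an
$\Ohstar(2^{(1-\eps_d)n})$-time algorithm.\footnote{Polynomial factors in the input size are omitted in the $\Ohstar$-notation.}
The proof yields $\eps_d = 2^{-2d-1}$, whereas the original constant is doubly-exponentially small in $d$.
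It rests on one observation: the number of vertices missed by a maximum matching of an induced subgraph
is at most one on the vertex set of a path, is linear in $n$ on average,
and changes by at most one when a vertex is added.

The same observation shows that perfect matchings in these graphs
can be counted in $\Ohstar(2^{(1-\eps_d)n/2})$ time. Both algorithms are deterministic and use exponential space.
\end{abstract}

\section{Introduction}

The dynamic programming algorithm of Bellman~\cite{bellman} and of Held and Karp~\cite{held-karp}
solves the Traveling Salesman Problem (TSP) in $\Ohstar(2^n)$ time, and for six decades the base $2$ was lowered
only in special cases. The algorithm needs to visit a set of vertices only if some path has exactly this vertex set,
so it is natural to ask how many such sets a sparse graph can have.

Bj\"orklund et al.~\cite{tsp-deg} showed that in graphs of bounded maximum degree they form an exponentially small
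fraction of all sets. Their starting point, which is also ours, is that the vertex set of a path with at least one edge induces no isolated vertex.
Cygan and Pilipczuk~\cite{cp} extended the result to bounded \emph{average} degree.
Their proof selects a degree threshold by a harmonic sum argument, packs disjoint neighbourhoods among the vertices below the threshold,
and then accounts for the vertices that a path reaches through neighbours above it.
Golovnev, Kulikov and Mihajlin~\cite{gkm} obtained polynomial space, at the price of a running time
proportional to the largest weight; they use the same threshold and packing lemmas.

Recent preprints go further with heavier tools.
Jabal Ameli et al.~\cite{jmnw} and Wu et al.~\cite{wri} give randomized $2^{o(n)}$-time algorithms for TSP in all graphs,
building on the algorithms behind the refutation of the Exponential Time Hypothesis.
Fang et al.~\cite{fgly} lower the base deterministically in graphs with an independent set of size $\alpha n$ for a fixed $\alpha > 3/7$,
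which a bound on the average degree does not guarantee.
Our aim is simplicity, and we use none of these results. We prove the main theorem of~\cite{cp} in the following explicit form.

\begin{theorem}\label{thm:tsp}
Let $d \geq 1$ and $\eps_d = 2^{-2d-1}$.
There is a deterministic algorithm that takes an edge-weighted $n$-vertex graph of average degree at most $d$
and, in $\Ohstar(2^{(1-\eps_d)n})$ time and space, returns a Hamiltonian cycle of minimum weight or reports that there is none.
\end{theorem}

The constant in~\cite{cp} is doubly-exponentially small in $d$. Ours is single-exponential, which is
the right type of dependence for this algorithm (see Section~\ref{sec:conclusions}).

The idea of the proof is as follows. A random set of vertices induces, on average, linearly many isolated vertices.
Their number need not be concentrated, since removing one vertex of high degree may isolate many others;
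this is the obstacle that the degree threshold of~\cite{cp} overcomes.
We count instead the vertices \emph{left unmatched by a maximum matching}.
This number is at least the number of isolated vertices, and it is still at most one for the vertex set of a path.
But a single vertex changes it by at most one, \emph{whatever its degree}, so it is concentrated.
Thus no threshold, packing or separate treatment of high degrees is needed.

Concentration is a standard way to bound the size of a set family; see McDiarmid~\cite{mcdiarmid}
and Barvinok and Samorodnitsky~\cite{bs}. The dynamic program is standard too.
Our contribution is the choice of the function, which we have not seen used for this purpose.

The same function gives the second theorem of~\cite{cp}, where the bound is stated with $\eps_{2d}$ in place of $\eps_d$.

\begin{theorem}\label{thm:matchings}
Let $d \geq 1$ and $\eps_d = 2^{-2d-1}$.
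The perfect matchings of an $n$-vertex graph of average degree at most $d$
can be counted deterministically in $\Ohstar(2^{(1-\eps_d)n/2})$ time and space.
\end{theorem}

Here we borrow from Bj\"orklund~\cite{bjorklund-matchings} and from~\cite{cp} the device of grouping the vertices into pairs.
A linear saving in the exponent has recently been obtained for all graphs by Fan and Kang~\cite{fk}, with algebraic methods.
The third result of~\cite{cp}, on bipartite graphs, has an independent short proof there, and we do not revisit it.

\paragraph{Organization of the paper}
Section~\ref{sec:prelim} fixes the notation and proves the textbook inequality that we need.
In Section~\ref{sec:properties} we count the sets that have an almost perfect matching,
and in Section~\ref{sec:tsp} we deduce Theorem~\ref{thm:tsp}.
Section~\ref{sec:matchings} proves Theorem~\ref{thm:matchings} and is not needed for TSP.

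\section{Preliminaries}
\label{sec:prelim}

Graphs are simple and undirected. For a graph $G=(V,E)$ we write $N(v)$ for the set of neighbours of $v$,
$\deg(v)$ for its size, and $G[X]$ for the subgraph induced by $X \subseteq V$.
A \emph{random subset} of a finite set $U$ contains each element independently with probability $1/2$,
and $\Ex f$ is the expected value of a function $f \colon 2^U \to \mathbb{R}$ on a random subset.
We call $f$ \emph{Lipschitz} if $|f(X \cup \{u\}) - f(X)| \leq 1$ for all $X \subseteq U$ and $u \in U$.

The next lemma is a special case of the bounded differences inequality~\cite{mcdiarmid}.
We include the usual proof.

\begin{lemma}\label{lem:concentration}
Let $|U| = m$ and $\delta \geq 0$, and let $f \colon 2^U \to \mathbb{R}$ be Lipschitz with $\Ex f \geq \delta m$.
Then for every real $b$, at most $e^{4\delta b} \cdot 2^{(1-2\delta^2)m}$ sets $X \subseteq U$ satisfy $f(X) \leq b$.
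\end{lemma}

\begin{proof}
Put $\lambda = 4\delta$. We show by induction on $m$ that every Lipschitz function $f$ on the subsets of an $m$-element set satisfies
\begin{equation}\label{eq:moment}
\Ex\, e^{-\lambda f} \leq e^{-\lambda \Ex f + \lambda^2 m/8}.
\end{equation}
For $m=0$ this is an equality. For $m > 0$ fix $u \in U$, and for $Y \subseteq U \setminus \{u\}$ let $g(Y)$ be the average of
$f(Y)$ and $f(Y \cup \{u\})$. Then $g$ is Lipschitz and $\Ex g = \Ex f$.
The two averaged values are $g(Y) \pm h$ for some $0 \leq h \leq 1/2$, so the inequality $\cosh x \leq e^{x^2/2}$ gives
$$\tfrac12\left(e^{-\lambda f(Y)} + e^{-\lambda f(Y \cup \{u\})}\right) = e^{-\lambda g(Y)} \cosh(\lambda h) \leq e^{-\lambda g(Y)} e^{\lambda^2/8}.$$
Averaging over $Y$ and applying the induction hypothesis to $g$ proves~\eqref{eq:moment}.

By Markov's inequality, the fraction of sets with $f(X) \leq b$ is at most
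$e^{\lambda b}\, \Ex\, e^{-\lambda f} \leq e^{4\delta b - 2\delta^2 m} \leq e^{4\delta b}\, 2^{-2\delta^2 m}$.
\end{proof}

\section{Deficiency in graphs of bounded average degree}
\label{sec:properties}

From now on $G=(V,E)$ has $n$ vertices and average degree at most $d$, where $d \geq 1$.
We set $\delta = 2^{-d-1}$, so that $2\delta^2 = \eps_d$ and $4\delta \leq 1$.

\begin{definition}
The \emph{deficiency} $\df(X)$ of a set $X \subseteq V$ is the smallest number of vertices of $X$ left unmatched by a matching of $G[X]$.
\end{definition}

\begin{observation}\label{obs:lipschitz}
The function $\df$ is Lipschitz.
\end{observation}

\begin{proof}
Let $v \notin X$. A matching of $G[X]$ is also a matching of $G[X \cup \{v\}]$, where it leaves one more vertex unmatched.
Conversely, deleting $v$ from $G[X \cup \{v\}]$ destroys at most one edge of a matching, so at most one vertex of $X$ becomes unmatched.
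\end{proof}

\begin{lemma}\label{lem:few-sets}
At most $3 \cdot 2^{(1-\eps_d)n}$ sets $X \subseteq V$ satisfy $\df(X) \leq 1$.
\end{lemma}

\begin{proof}
Let $X$ be a random subset of $V$. A vertex $v$ is an isolated vertex of $G[X]$ with probability $2^{-\deg(v)-1}$,
and isolated vertices are never matched. Hence, by convexity of $x \mapsto 2^{-x}$,
\begin{equation}\label{eq:mean}
\Ex \df \;\geq\; \sum_{v \in V} 2^{-\deg(v)-1} \;\geq\; n \cdot 2^{-d-1} \;=\; \delta n.
\end{equation}
Now apply Lemma~\ref{lem:concentration} with $f = \df$ and $b=1$, noting that $e^{4\delta} \leq e < 3$.
\end{proof}

\section{Algorithm for TSP}
\label{sec:tsp}

We now prove Theorem~\ref{thm:tsp} by running the algorithm of~\cite{bellman,held-karp} on its reachable states.
Let $c(uv)$ denote the weight of an edge $uv$. Assume $n \geq 3$ and fix a vertex $a$.
Call $(X,v)$ a \emph{state} if some path from $a$ to $v$ has vertex set $X$, and let $t[X][v]$ be the minimum weight of such a path.

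The only state with $|X|=1$ is $(\{a\},a)$, and its value is $0$.
The states with sets of size $i+1$ are exactly the pairs $(X \cup \{v\},v)$ where $(X,u)$ is a state, $|X|=i$ and $v \in N(u) \setminus X$.
The value of such a state is the minimum of $t[X][u] + c(uv)$ over all states $(X,u)$ that produce it.
Keeping the states in a balanced search tree, we therefore generate and evaluate them all, in order of size, in polynomial time per state.
The optimum is the minimum of $t[V][v] + c(va)$ over the states $(V,v)$ with $v \in N(a)$,
and an optimal cycle is recovered by following the minimizers backwards. If there is no such state, $G$ has no Hamiltonian cycle.

Every second edge of a path forms a matching that misses at most one vertex of the path.
So $\df(X) \leq 1$ for every state $(X,v)$, and by Lemma~\ref{lem:few-sets} there are at most $3n \cdot 2^{(1-\eps_d)n}$ states.
This proves Theorem~\ref{thm:tsp}. \qed

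\section{Counting Perfect Matchings}
\label{sec:matchings}

In this section we prove Theorem~\ref{thm:matchings}. We may assume that $n = 2k$ with $k \geq 1$.

We first partition $V$ into pairs, few of which are edges.
Name the vertices $x_i, y_i$ for $i \in \mathbb{Z}_k$.
The $k$ partitions $\{\{x_i,y_{i+s}\} : i \in \mathbb{Z}_k\}$, for $s \in \mathbb{Z}_k$, have no pair in common, and $|E| \leq dk$.
Hence one of them, which we find by inspection and call $P$, contains at most $d$ edges of $G$.
For $I \subseteq P$ let $V(I)$ be the union of the pairs in $I$.

\begin{lemma}\label{lem:few-unions}
At most $5 \cdot 2^{(1-\eps_d)k}$ sets $I \subseteq P$ satisfy $\df(V(I)) \leq 2$.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:lipschitz}, the function $f(I) = (\df(V(I)) + d)/2$ is Lipschitz on $2^P$.
Let $I$ be a random subset of $P$, and let $v$ be a vertex whose pair is not an edge.
Then $v$ is an isolated vertex of $G[V(I)]$ whenever $I$ contains the pair of $v$ and none of the at most $\deg(v)$ other pairs that meet $N(v)$.
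This has probability at least $2^{-\deg(v)-1}$.
The remaining vertices, at most $2d$ in number, contribute at most $d$ to the sum in~\eqref{eq:mean}.
Thus the expected value of $\df(V(I))$ is at least $\delta n - d$, that is, $\Ex f \geq \delta k$.
Apply Lemma~\ref{lem:concentration} with $b = 1+d/2$, for which $4\delta b = (2+d)2^{-d} \leq 3/2 < \ln 5$.
\end{proof}

For $X \subseteq V$ let $t[X]$ be the number of perfect matchings of $G[V \setminus X]$; we want $t[\emptyset]$.
We have $t[V]=1$, and for any $v \in V \setminus X$,
$$t[X] = \sum_{u \in N(v) \setminus X} t[X \cup \{u,v\}].$$
Say that $X$ \emph{splits} a pair of $P$ if it contains exactly one of its two vertices.
We evaluate the recurrence from $X = \emptyset$, storing every computed value.
If $X$ splits some pair, we take for $v$ the missing vertex of such a pair; otherwise we take any $v \notin X$.
The work is polynomial per set $X$ reached.

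Every set $X$ reached is a disjoint union of edges, so $\df(X)=0$. Moreover, it splits at most two pairs.
Indeed, if $X$ splits no pair, then $X \cup \{u,v\}$ splits at most two.
Otherwise adding $v$ completes a split pair, while adding $u$ splits at most one new pair.
Consequently $X = V(I) \cup Z$, where $I$ is the set of pairs contained in $X$ and $|Z| \leq 2$,
and Observation~\ref{obs:lipschitz} gives $\df(V(I)) \leq 2$.
By Lemma~\ref{lem:few-unions}, only $\Oo(n^2 \cdot 2^{(1-\eps_d)n/2})$ sets are reached, and Theorem~\ref{thm:matchings} follows. \qed

\section{Conclusions and open problems}
\label{sec:conclusions}

We close with two questions. First, what is the best constant for the algorithm of Section~\ref{sec:tsp}?
It is exponentially small in $d$. To see this, let $d \geq 3$ and $r = \lfloor d/3 \rfloor$,
place $n/r$ cliques of size $r$ in a row, and join consecutive cliques completely. All degrees are below $d$.
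If $a$ lies in the first clique, then every set that contains $a$ and meets every clique is the vertex set of a path starting at $a$.
There are at least $\frac12(2^r-1)^{n/r} \geq \frac12 \cdot 2^{(1-2^{1-r})n}$ such sets.
Hence the best constant lies between $2^{-2d-1}$ and $2^{1-\lfloor d/3 \rfloor}$.

Second, our argument shows that there are few states but gives no product structure for them, as the argument of~\cite{gkm} does.
Can it nevertheless be used to simplify the polynomial-space algorithms of that paper?

\end{document}
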